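\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dup}{\cal{D}_{\rm upper}}
\newcommand{\Dlo}{\cal{D}_{\rm lower}}
\newcommand{\out}{{\rm out}}
\newcommand{\inp}{{\rm in}}
\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\textit{#1.}\enspace\ignorespaces}

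\title[Matching bounds for $k$-nary particle systems]{Matching large deviation bounds for pure jump $k$-nary interacting particle systems, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Kolokoltsov's $k$-nary particle systems, Sun obtained a pathwise large deviation upper bound with an entropy functional, and a lower bound for bounded perturbations of the kernel. We sharpen the upper bound by a term that measures the failure of the chain rule for unbounded test functions. By convex duality, we prove a lower bound of the same form for unbounded perturbations. For discrete systems of polynomial growth, the two bounds determine exactly the trajectories at which the entropy is the true rate. They give full large deviation principles for discrete and continuous coagulation--fragmentation, trajectories that lose and regain mass included, and for the Becker--D\"oring model. A full principle under the general hypotheses is false: we construct a coagulation--fragmentation process with bounded rates, started from monomers, which satisfies no large deviation principle at the natural speed.
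\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We ask when the pure jump $k$-nary particle systems of Kolokoltsov~\cite{kolo} satisfy a full pathwise large deviation principle (LDP), and with which rate function.

\subsection{The $k$-nary particle system}
Particles have states in a space $X$. Any $n\le k$ of them, with states $\bfx=\{x_1,\dots,x_n\}$, are replaced by particles with states $\bfy$ at rate $h^{n-1}P(\bfx,\diff\bfy)$. Here $h$ is a small parameter and the number of particles is of order $1/h$. Boltzmann collisions are of this form. So are coagulation $\{x,y\}\to\{x+y\}$ and fragmentation $\{x+y\}\to\{x,y\}$, which give the Becker--D\"oring model when $y=1$. We observe the empirical measure $\mu^h_t$, which gives weight $h$ to each particle, and the empirical flux $Q^h$, which gives weight $h$ to each reaction $(t,\bfx,\bfy)$.

\subsection{The entropy functional}
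Along a path of measures $\pi$, the typical flux is a measure $\cal{K}[\pi]$ given by the law of mass action. The expected cost of $(\mu^h,Q^h)\approx(\pi,Q)$ is
\[
I(\pi,Q)=I_0(\pi_0)+H(Q|\cal{K}[\pi]),
\]
where $I_0$ is the cost of the initial state and $H$ is relative entropy. Following Kipnis, Olla and Varadhan~\cite{kov} and L\'eonard~\cite{leonard}, Sun~\cite[Theorems~4 and~5]{sun} proved the upper bound for $\mu^h$ with rate $\inf_QI(\pi,Q)$. The lower bound of~\cite{sun} concerns only paths for which $\diff Q/\diff\cal{K}[\pi]$ is bounded. Its proof also needs uniqueness for the perturbed kinetic equation. This restriction is made explicit by Shi and Sun~\cite{shisun}, who obtain bounds of the same type for gelling coagulation.

With finitely many species, matching bounds are known under conditions on the vanishing of the rates; see Dupuis, Ramanan and Wu~\cite{drw}, Patterson and Renger~\cite{pr} and Agazzi et al.~\cite{aapr}. For Kac-type collision models, lower bounds on restricted classes of trajectories are proved in~\cite{bbbo,heydecker,bbbc}. Heydecker~\cite{heydecker} showed that $I$ is too small on Boltzmann solutions with increasing energy, and Basile et al.~\cite{bbbc} found the correction that accounts for those solutions.

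\subsection{Main contributions}
The particle system satisfies the chain rule for every function $g$: the variation of $\la g,\mu^h_t\ra$ is the sum of the variations due to the reactions. A limit $(\pi,Q)$ may violate it when $g$ is unbounded. Let $\Delta_g(\pi,Q)$ be the defect.
\begin{itemize}[leftmargin=*]
\item Theorem~\ref{main} gives an upper bound with rate $I+\Dup$ and a lower bound with rate $I+\Dlo$. Both corrections are suprema of $\Delta_g$, over two classes of nonnegative functions. The lower bound asks for an entropy condition on the products of the reactions. It asks for neither boundedness of the perturbation nor uniqueness.
\item Theorem~\ref{discrete} treats discrete systems of polynomial growth. There the entropy condition is automatic and the two corrections agree up to a constant factor. This gives a necessary and sufficient condition for $I$ to be the true rate at a given trajectory.
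\item Corollaries~\ref{cf}--\ref{dom} are full LDPs with explicit rate functions. They cover discrete and continuous coagulation--fragmentation, with arbitrary further $k$-nary reactions in the discrete case, and they close the gap left in~\cite{sun} for the Becker--D\"oring model.
\item One would like a full LDP for every system considered in~\cite{sun}, possibly with a corrected rate function. Theorem~\ref{counter} disproves this, even within the class of Theorem~\ref{discrete}.
\end{itemize}
The main step is to approximate a trajectory of finite entropy by bounded perturbations. We formulate this as a convex program and identify its dual variables with the functions~$g$.

Unlike~\cite{sun}, we take the kernel weakly continuous and independent of time (see Remark~\ref{rem:hyp}). Theorem~\ref{main} applies to Boltzmann kernels, but we do not prove that the bounds match for them.

\subsection*{Outline of the paper}
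Section~\ref{sec:process} defines the process and Section~\ref{sec:main} states the results. Section~\ref{sec:apriori} contains the a priori bounds and treats bounded perturbations. Theorems~\ref{main} and~\ref{discrete} are proved in Section~\ref{sec:ldp}, the corollaries in Section~\ref{sec:ex}, and Theorem~\ref{counter} in Section~\ref{sec:counter}. Appendix~\ref{sec:app} constructs the reference measures used in the lower bound.

\section{Measure-valued Markov process}\label{sec:process}

\subsection{Basic notations}
Fix $T>0$, a Polish space $X$ and a continuous function $E:X\to[1,\infty)$ with compact level sets. In particular $X$ is locally compact. For an unordered tuple $\bfx=\{x_1,\dots,x_n\}$ and a function $f$ on $X$, put
\[
\delta^+_\bfx=\sum_i\delta_{x_i},\qquad f^\oplus(\bfx)=\sum_if(x_i),\qquad f^\otimes(\bfx)=\prod_if(x_i),
\]
and $L[f](\bfx,\bfy)=f^\oplus(\bfy)-f^\oplus(\bfx)$. The jump space $\cal{J}$ consists of the pairs $(\bfx,\bfy)$ with between $1$ and $k$ reactants $\bfx$, at most $k$ products $\bfy$, and $L[E]\le0$. Its subsets $\{E^\oplus(\bfx)\le R\}$ are compact.

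The space $\cal{M}^+(Y)$ of finite measures on $Y$ has the weak topology, and $|\cdot|$ is the total variation norm. For a measure $B$ on $\cal{J}$ or on $[0,T]\times\cal{J}$, let
\[
B^\inp=\int\delta^+_\bfx\diff B,\qquad B^\out=\int\delta^+_\bfy\diff B,\qquad\Gamma B=B^\out-B^\inp .
\]
Let $\ell(u)=u\log u-u+1$. Set $H(A|B)=\la\ell(\diff A/\diff B),B\ra$ if $A\ll B$, and $H(A|B)=\infty$ otherwise. We often use Young's inequality
\begin{equation}\label{young}
\la\Phi,A\ra\le H(A|B)+\la e^\Phi-1,B\ra .
\end{equation}
The positive constants $c$ and $C$ may change from line to line, and $\N=\{1,2,\dots\}$.

\subsection{The dynamics}
The kernel $P(\bfx,\diff\bfy)$ is a finite measure carried by $\{\bfy:(\bfx,\bfy)\in\cal{J}\}$, with total mass $P(\bfx)$.

\begin{assumption}[Kernel]\label{kernel}
The map $\bfx\mapsto P(\bfx,\cdot)$ is weakly continuous. There are $\beta\ge1$ and a continuous $V\ge1$ with $cE^\beta\le V\le CE^\beta$ such that one of the following holds.
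\begin{itemize}
\item[$(\otimes)$] $\beta=1$, $V=E$, and $P(\bfx)=o(E^\otimes(\bfx))$ as $E^\oplus(\bfx)\to\infty$.
\item[$(\oplus)$] $\beta>1$, $P(\bfx)\le CE^\oplus(\bfx)$, and $\int(e^{|L[V]|}-1)P(\bfx,\diff\bfy)\le CV^\oplus(\bfx)$. If the initial condition is chaotic, no reaction increases the number of particles.
\end{itemize}
\end{assumption}

In both cases $P(\bfx)\le CE^\otimes(\bfx)$ and $P(\bfx)=o(V^\otimes(\bfx))$. The parameter $h$ runs through a sequence tending to $0$.

\begin{assumption}[Initial condition]\label{initial}
One of the following holds.
\begin{itemize}
\item (Deterministic) $\mu^h_0\to\nu\ne0$ and $\sup_h\la V,\mu^h_0\ra<\infty$. We set $I_0(\nu)=0$, and $I_0=\infty$ elsewhere.
\item (Chaotic) There are $1/h$ independent particles of law $\nu$, and $\la e^{\alpha V},\nu\ra<\infty$ for some $\alpha>0$. We set $I_0=H(\cdot|\nu)$ on probability measures, and $I_0=\infty$ elsewhere.
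\end{itemize}
\end{assumption}

Both assumptions are in force throughout. Conditions $(\otimes)$ and $(\oplus)$ are the two growth conditions of~\cite{sun}. The ``no dust'' condition of that paper gives our normalization $E\ge1$, $L[E]\le0$, after replacing $E$ by $1+E$ or by $E/\inf E$.

The pair $(\mu^h,Q^h)$ described in the introduction takes values in
\[
\cal{Z}=D_T(\cal{M}^+(X))\times\cal{M}^+([0,T]\times\cal{J}),
\]
where $D_T$ is the Skorokhod space. Let $\rho^{\tilde\otimes n}$ be the image of $\rho^{\otimes n}/n!$ on unordered tuples, and define
\[
\Theta[\rho](\diff\bfx\diff\bfy)=\sum_{n=1}^k\rho^{\tilde\otimes n}(\diff\bfx)P(\bfx,\diff\bfy),\qquad\cal{K}[\pi]=\diff t\,\Theta[\pi_t].
\]
The compensator $\kappa^h$ of $Q^h$ is obtained from $\cal{K}[\mu^h]$ by deleting the tuples in which a particle is repeated. Write $Q_t$ for the restriction of $Q$ to $[0,t]\times\cal{J}$. Given the initial configuration, the total jump rate is bounded and the reactions stay in a compact set. So for every locally bounded Borel $\Phi$,
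\begin{equation}\label{mart}
\exp\big\{h^{-1}\big(\la\Phi,Q^h_t\ra-\la e^\Phi-1,\kappa^h_t\ra\big)\big\}
\end{equation}
is a martingale. Every realization satisfies the balance equation
\begin{equation}\label{balance}
\pi_t=\pi_0+\Gamma Q_t,\qquad0\le t\le T .
\end{equation}

\section{Main results}\label{sec:main}

For $(\pi,Q)\in\cal{Z}$, set $I(\pi,Q)=I_0(\pi_0)+H(Q|\cal{K}[\pi])$ if~\eqref{balance} holds and $\sup_t\la V,\pi_t\ra<\infty$. Set $I(\pi,Q)=\infty$ otherwise. By~\cite[Theorem~5]{sun}, when $\sup_t\la V,\pi_t\ra<\infty$,
\begin{equation}\label{contraction}
\inf_QI(\pi,Q)=I_0(\pi_0)+\cal{R}^P_{\rm upper}(\pi),
\end{equation}
where $\cal{R}^P_{\rm upper}$ is the rate function of the upper bound in~\cite{sun},
\[
\cal{R}^P_{\rm upper}(\pi)=\sup_{f\in\cal{C}^{1,0}_b}\Big\{\la f_T,\pi_T\ra-\la f_0,\pi_0\ra-\int_0^T\la\partial_tf_t,\pi_t\ra\diff t-\la e^{L[f]}-1,\cal{K}[\pi]\ra\Big\}.
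\]
We use~\eqref{contraction} only to restate results for $\mu^h$ alone.

\subsection{Reference measures and regular pairs}

\begin{defi}
A pair $(\pi,Q)$ is \emph{simple} if $I(\pi,Q)<\infty$, $\pi_0\le C\nu$ for some $C$, and $Q=\eta\cal{K}[\pi]$ with $\eta$ bounded and compactly supported. We call $\eta$ the \emph{tilt}.
\end{defi}

\begin{defi}\label{def:ref}
A probability measure $m$ on $X$ is a \emph{reference measure} if
\begin{enumerate}[label=(\roman*)]
\item $\nu+M^\out\ll m$, where $M:=\Theta[m]$;
\item there are $C_m\ge1$, increasing Borel sets $X_p$ with $m(\bigcup_pX_p)=1$, and simple pairs $(\sigma^p,B^p)$ such that
\[
\sigma^p_0=\nu,\qquad I(\sigma^p,B^p)\le C_m,\qquad\sigma^p_T\ge C_m^{-1}\one_{X_p}m .
\]
\end{enumerate}
A pair is \emph{$m$-regular} if $I(\pi,Q)<\infty$ and $H(\pi_0+Q^\out|m)<\infty$.
\end{defi}

Thus a reference measure is a population that the system can produce at finite cost. We may and do assume $X_p\subset\{E\le p\}$. Lemma~\ref{apriori}(a) below gives $\la V,m\ra<\infty$, so $M$ is finite.

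\begin{prop}\label{reference}
\textup{(a)} A reference measure always exists.

\textup{(b)} Let $X$ be discrete with $\#\{E\le R\}\le CR^a$ for some $a\ge1$, and let $X_0$ be a finite set of atoms of $\nu$. Suppose that for each $x\in X$ there are integers $n\ge J\ge1$, with $n/J+\log n\le CE(x)^a$, such that the following holds. Some sequence of at most $n$ reactions, each with $P(\bfx,\{\bfy\})\ge\exp(-CE(x)^a)$, turns at most $n$ particles with states in $X_0$ into a configuration containing $J$ particles at $x$. Then $m(x)\propto E(x)^{-d}$ is a reference measure for all large $d$.
\end{prop}

Let $\bar M=\diff t\,M$. Suppose $(\pi,Q)$ is $m$-regular and write $\pi_0+Q^\out=f^*m$. By~\eqref{balance}, $Q^\inp\le f^*m$ and $\pi_t=f_tm$ with $f_t\le f^*$. Hence $Q=\eta\cal{K}[\pi]=q\bar M$ with $q=\eta f_t^\otimes(\bfx)$, and $\la\log^+q,Q\ra\le\la\log^+\eta,Q\ra+\la f^*\log^+f^*,m\ra$. Therefore
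\begin{equation}\label{regent}
H(Q|\bar M)<\infty\qquad\text{for every $m$-regular pair.}
\end{equation}

\subsection{The defect in the chain rule}

\begin{defi}
A \emph{test} $g$ consists of times $0=t_0<\dots<t_r=T$ and finite Borel functions $g_1\ge\dots\ge g_r\ge g_{r+1}=0$ on $X$. Let $L[g]$ be the function on $[0,T]\times\cal{J}$ equal to $L[g_j]$ for $t\in(t_{j-1},t_j]$, and set
\[
\Delta_g(\pi,Q)=\sum_{j=1}^r\la g_j-g_{j+1},\pi_{t_j}\ra-\la g_1,\pi_0\ra-\la L[g],Q\ra .
\]
\begin{itemize}[leftmargin=*]
\item $g$ is an \emph{upper test} if each $g_j$ is continuous and $\int e^{L[g_j]}P(\bfx,\diff\bfy)=o(V^\otimes(\bfx))$. We also require $\la e^{g_1},\nu\ra<\infty$ in the chaotic case, and $\la g_1,\mu^h_0\ra\to\la g_1,\nu\ra<\infty$ in the deterministic case.
\item $g$ is a \emph{lower test} for $m$ if $\la e^{L[g_j]},M\ra<\infty$ for each $j$. We also require $\la e^{g_1},\nu\ra<\infty$ in the chaotic case, and $\la g_1,\nu\ra<\infty$ in the deterministic case.
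\end{itemize}
On $\{I<\infty\}$, let $\Dup$ be the supremum of $\Delta_g$ over upper tests. On $m$-regular pairs, let $\Dlo$ be the supremum over lower tests. Both are $+\infty$ elsewhere.
\end{defi}

By~\eqref{young} and~\eqref{regent}, $\la g_1,\pi_0\ra$ and $\la L[g]^+,Q\ra$ are finite in both cases, so $\Delta_g$ is well defined in $(-\infty,\infty]$. Upper tests are lower tests, whence $0\le\Dup\le\Dlo$. By~\eqref{balance}, and with no sign or order condition on the $g_j$,
\begin{equation}\label{chain}
\Delta_g(\pi,Q)=0\qquad\text{if all }g_j\in L^1(\pi_0+Q^\out).
\end{equation}

\subsection{Main results on large deviations}
With $U$ running over the neighbourhoods of $(\pi,Q)$, define the local rates $I_-\le I_+$ by
\begin{align*}
I_-(\pi,Q)&=-\inf_U\limsup_{h\to0}h\log\P((\mu^h,Q^h)\in U),\\
I_+(\pi,Q)&=-\inf_U\liminf_{h\to0}h\log\P((\mu^h,Q^h)\in U).
\end{align*}
They are lower semicontinuous. For an exponentially tight family, the upper bound holds on closed sets with $I_-$ and the lower bound on open sets with $I_+$. The LDP holds exactly when $I_-=I_+$, and the rate function is then good~\cite[Sections~1.2 and~4.1]{dz}. All LDPs below have speed $1/h$.

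\begin{theorem}[Large deviation bounds]\label{main}
The family $(\mu^h,Q^h)$ is exponentially tight in $\cal{Z}$, and for every reference measure $m$,
\[
I+\Dup\le I_-\le I_+\le I+\Dlo .
\]
In particular, for closed $\cal{C}$ and open $\cal{O}$ in $\cal{Z}$,
\begin{align*}
\limsup_{h\to0}h\log\P((\mu^h,Q^h)\in\cal{C})&\le-\inf_{\cal{C}}\,(I+\Dup),\\
\liminf_{h\to0}h\log\P((\mu^h,Q^h)\in\cal{O})&\ge-\inf_{\cal{O}}\,(I+\Dlo).
\end{align*}
\end{theorem}

The next result uses the growth condition
\begin{equation}\label{growth}
P(\bfx)\le CE^\otimes(\bfx)^\gamma\qquad\text{for some }\gamma<\beta,
\end{equation}
which is automatic under $(\oplus)$.

\begin{theorem}[Exact criterion for discrete systems]\label{discrete}
Let $X$ be discrete and assume~\eqref{growth}. Let $m$ be a reference measure with $m(x)\ge cE(x)^{-d}$, for instance one given by Proposition~\ref{reference}\textup{(b)}. In the deterministic case assume $\mu^h_0\le C\nu$. Then every pair with $I<\infty$ is $m$-regular, and there is $\theta=\theta(d,\gamma,\beta)>0$ such that
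\[
I+\theta\,\Dlo\le I_-\le I_+\le I+\Dlo\qquad\text{on }\cal{Z}.
\]
Consequently, at a pair with $I<\infty$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\Delta_g\le0$ for every lower test, then $I_-=I_+=I$, and otherwise $I_->I$;
\item $I_-$ and $I_+$ are finite if and only if $\Dlo$ is.
\end{enumerate}
The LDP holds with rate function $I$ if and only if $\Dlo=0$ on $\{I<\infty\}$.
\end{theorem}

No other choice of rate function can close the remaining gap in general.

\begin{theorem}[Failure of the LDP]\label{counter}
For every $T>0$ there is a mass-conserving kernel on $\N$, made of binary coagulations and fragmentations and satisfying $P(\bfx)\le1$, with the following property. If the system starts from $N=1/h$ particles of mass $1$, then $\mu^h_T(\{3\})$ satisfies no LDP as $N\to\infty$. Hence neither $\mu^h$ nor $(\mu^h,Q^h)$ does. Restricted to the masses it can produce, this system satisfies the hypotheses of Theorem~\ref{discrete}.
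\end{theorem}

This system satisfies all the hypotheses of~\cite[Theorem~4]{sun}, and its initial condition is both deterministic and chaotic.

\begin{remark}\label{rem:hyp}
Some continuity of $P$ is needed even for the law of large numbers: take a kernel that kills the particles at irrational points of $[0,1]$, and rational initial positions approximating Lebesgue measure.

The results extend to kernels $a(t,\bfx,\bfy)P(\bfx,\diff\bfy)$ with $\log a$ bounded and continuous, on replacing $\cal{K}$ by $a\cal{K}$ in $I$. Indeed, Lemma~\ref{apriori} holds with the same proof, the new law has density~\eqref{mart} with $\Phi=\log a$, and so $I$, $I_-$ and $I_+$ all change by $\la a-1,\cal{K}[\pi]\ra-\la\log a,Q\ra$.
\end{remark}

\subsection{Examples}

\subsubsection{Coagulation and fragmentation}
Let $E(x)=x$. Let $X=\N$ with $\lambda$ the counting measure, or $X=[1,\infty)$ with $\lambda$ the Lebesgue measure. In the kernel $P_{K,F}$, the pair $\{x,y\}$ merges at rate $K(x,y)$, and $\{z\}$ splits into $\{x,z-x\}$ at rate $\frac12F(x,z-x)\lambda(\diff x)$, for $1\le x\le z-1$. We assume that $K$ and $F$ are symmetric and continuous, with
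\begin{equation}\label{polylower}
K(x,y),\ F(x,y)\ge c\,(x+y)^{-a}\qquad\text{for some }a\ge0 .
\end{equation}
In the chaotic case let $\alpha_*=\sup\{\alpha:\la e^{\alpha E},\nu\ra<\infty\}$. In the deterministic case assume $\la E,\mu^h_0\ra\to\la E,\nu\ra$ and let $\alpha_*=\infty$. On $\{I<\infty\}$ define the excess of mass
\[
\cal{E}(\pi,Q)=\sup_{0\le t\le T}\big\{\la E,\pi_t\ra-\la E,\pi_0\ra-\la L[E],Q_t\ra\big\}\ge0 .
\]

\begin{corollary}[LDP for coagulation--fragmentation]\label{cf}
Assume~\eqref{growth} with $\gamma<1$, and one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X=\N$ and $P$ is any $k$-nary kernel with $P\ge P_{K,F}$.
\item $X=[1,\infty)$, $P=P_{K,F}$, $F$ is bounded, $\nu\le C\lambda$ and $\alpha_*=\infty$.
\end{enumerate}
Then $(\mu^h,Q^h)$ satisfies the LDP with good rate function $I+\alpha_*\cal{E}$, where $\infty\cdot0=0$. If $P$ conserves mass, then $\mu^h$ satisfies the LDP with rate function
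\[
I_0(\pi_0)+\cal{R}^P_{\rm upper}(\pi)+\alpha_*\sup_{0\le t\le T}\la E,\pi_t-\pi_0\ra
\]
on paths of bounded mass, and $+\infty$ on other paths.
\end{corollary}

For example, one may take $K=x^\gamma+y^\gamma$ or $K=(xy)^\gamma$, and $F=(x+y)^{\gamma-1}$, with $0\le\gamma<1$. No detailed balance is assumed. The term $\alpha_*\cal{E}$ is the analogue of the energy correction of~\cite{bbbc}.

\begin{remark}
Start from monomers in $\N$ and consider the following pair. On successive intervals of length $T2^{-j-2}$, $j\ge0$, all particles of mass $2^j$ merge in pairs with constant flux. Thus $\pi_{T/2}=0$. On the mirror intervals in $(T/2,T]$, a total mass $u$ returns from infinity through the reactions $\{3\cdot2^{j+1}\}\to\{3\cdot2^j,3\cdot2^j\}$. Under the hypotheses of Corollary~\ref{cf}(a), $I\le C\sum_j(j+1)2^{-j}<\infty$ and $\cal{E}=(u-1)^+$. Taking $u>1$ shows that the upper bound of~\cite{sun} is not sharp for any of these kernels.

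The same pair shows that~\eqref{polylower} cannot be weakened to positivity. Give the doubling and halving reactions just used the rate $1$, and take $K=F=e^{-x-y}$ for all others. Then $g(x)=\frac x2\one\{x=3\cdot2^j\text{ for some }j\ge0\}$ is an upper test. For $u=1$ we have $I<\infty$ and $\cal{E}=0$, but $\Delta_g=1/2$.
\end{remark}

\subsubsection{Becker--D\"oring model}
Here $X=\N$ and $E(i)=i$. The reactions are $\{i,1\}\to\{i+1\}$ at rate $a_i$ and $\{i+1\}\to\{i,1\}$ at rate $b_{i+1}$.

\begin{corollary}[LDP for the Becker--D\"oring model]\label{bd}
Let $a_i>0$, $b_i\ge0$ and $a_i+b_i=o(i)$, and start from $1/h$ monomers. Then $(\mu^h,Q^h)$ satisfies the LDP with good rate function $I$. Hence $\mu^h$ satisfies the LDP with rate function $I_0+\cal{R}^P_{\rm upper}$ on paths of bounded mass, and $+\infty$ on other paths.
\end{corollary}

\subsubsection{Kernels with dominated products}
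The last example has a general state space and needs no lower bound on the kernel.

\begin{corollary}\label{dom}
Suppose the initial condition is chaotic and $\int\delta^+_\bfy\,P(\bfx,\diff\bfy)\le CV^\otimes(\bfx)\,\nu$ for all $\bfx$. Then $(\mu^h,Q^h)$ satisfies the LDP with good rate function $I$.
\end{corollary}

\section{A priori bounds and bounded perturbations}\label{sec:apriori}

The arguments of this section are standard; compare~\cite{leonard,sun}. Let $\Omega_A$ be the event $\{\sup_t\la V,\mu^h_t\ra\le A\}$.

\begin{lemma}\label{apriori}
\textup{(a)} We have $\lim_{A\to\infty}\limsup_hh\log\P(\Omega_A^c)=-\infty$. There is $C$ such that every simple pair satisfies $\sup_t\la V,\pi_t\ra\le C(1+I(\pi,Q))$.

\textup{(b)} If $\pi^n\to\pi$ in $D_T$ and $\sup_{n,t}\la V,\pi^n_t\ra<\infty$, then $\cal{K}[\pi^n]\to\cal{K}[\pi]$ weakly. If the $\pi^n$ are realizations of $\mu^{h_n}$ with $h_n\to0$, then also $\kappa^{h_n}\to\cal{K}[\pi]$.

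\textup{(c)} The family $(\mu^h,Q^h)$ is exponentially tight.
\end{lemma}

\begin{proof}
(a) Along realizations and along simple pairs, $\la E,\cdot\ra$ does not increase. Under $(\oplus)$ their states $\rho$ therefore have $|\rho|$ bounded by a deterministic constant. So there is $b\ge0$ such that
\[
\la(e^{uL[V]}-1)^+,\Theta[\rho]\ra\le ub\la V,\rho\ra,\qquad0\le u\le1,
\]
for all such states. Under $(\otimes)$ this holds with $b=0$. Take $\alpha\in(0,1]$, as in Assumption~\ref{initial} in the chaotic case, and let $\Phi=\alpha e^{-bt}L[V]$. Integrating by parts in~\eqref{balance} gives
\[
\la\Phi,Q_t\ra-\la e^\Phi-1,\cal{K}[\pi]_t\ra\ge\alpha e^{-bt}\la V,\pi_t\ra-\alpha\la V,\pi_0\ra
\]
for simple pairs. The same holds for realizations, with $\kappa^h$ in place of $\cal{K}[\pi]$. The maximal inequality for~\eqref{mart} yields
\[
\P(\Omega_A^c)\le\exp(-\alpha e^{-bT}A/h)\,\E\exp(\alpha\la V,\mu^h_0\ra/h),
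\]
and the last factor is at most $e^{C/h}$. For simple pairs, apply~\eqref{young} to $Q_t$ and, in the chaotic case, to $\pi_0$.

(b) Since $P(\bfx)=o(V^\otimes(\bfx))$, the bound $\sup_t\la V,\pi_t\ra\le A$ implies
\begin{equation}\label{tail}
|\Theta[\pi_t]|\le C_A,\qquad\cal{K}[\pi](E^\oplus(\bfx)>R)\le\eps_A(R),
\end{equation}
with $\eps_A(R)\to0$ as $R\to\infty$. It therefore suffices to integrate continuous $\Phi$ with compact support. The function $\bfx\mapsto\int\Phi(t,\bfx,\bfy)P(\bfx,\diff\bfy)$ is then bounded and continuous, and $\pi^n_t\to\pi_t$ for almost every $t$. Dominated convergence gives the first claim. Tuples with a repeated particle contribute $O(h_n)$, which gives the second.

(c) By (a) we may work on $\Omega_A$, where $\mu^h_t$ stays in a compact set. If $\kappa^h(W)\le w$ on $\Omega_A$, then~\eqref{mart} with $\Phi=u\one_W$ gives
\begin{equation}\label{chernoff}
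\P(Q^h(W)>\eps,\ \Omega_A)\le\exp\{-(u\eps-we^u)/h\},\qquad u>0 .
\end{equation}
Take for $W$ a time slab of length $\delta$, so that $w=C_A\delta$. Each reaction moves $\mu^h$ by at most $2kh$ in total variation. Hence
\[
\lim_{\delta\to0}\limsup_hh\log\P\Big(\sup_{|t-s|\le\delta}|\mu^h_t-\mu^h_s|>\eps,\ \Omega_A\Big)=-\infty
\]
for every $\eps>0$. With compact containment, this gives exponential tightness of $\mu^h$~\cite[Theorem~4.1]{fk}.

For $Q^h$, fix $a>0$. Apply~\eqref{chernoff} to $W_j=\{E^\oplus(\bfx)>R_j\}$ with $\eps=1/j$, $u=j(a+j+1)$, and $R_j$ so large that $\eps_A(R_j)e^u\le1$. Apply it also to the whole space. Except with probability $O(e^{-a/h})$, on $\Omega_A$ the mass $|Q^h|$ is bounded by a constant and $Q^h(W_j)\le1/j$ for all $j$. These conditions define a relatively compact set.
\end{proof}

\begin{prop}\label{simple}
Every simple pair satisfies $I_+(\pi,Q)\le I(\pi,Q)$.
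\end{prop}

\begin{proof}
Consider two simple pairs with the same initial measure, whose tilts $\eta,\eta'$ have a common bound and lie in a common compact support. Then
\[
|Q_t-Q'_t|\le\la|\eta-\eta'|,\cal{K}[\pi]\ra+C\int_0^t|\pi_s-\pi'_s|\diff s,\qquad|\pi_t-\pi'_t|\le2k|Q_t-Q'_t| .
\]
By Gronwall's lemma,
\begin{equation}\label{stab}
\sup_t|\pi_t-\pi'_t|+|Q-Q'|\le C\la|\eta-\eta'|,\cal{K}[\pi]\ra .
\end{equation}

Let $\eta'\ge0$ be continuous with compact support. Let $\tilde\P$ be the law of the system with kernel $\eta'P$, started in the chaotic case from independent particles of law $\pi_0$. All products lie in a fixed compact set, so $\sup_t\la V,\mu^h_t\ra\le C\la V,\mu^h_0\ra$. The estimates in Lemma~\ref{apriori}(c) give tightness under $\tilde\P$. For bounded $\Phi$, the centred variable $\la\Phi,Q^h-\eta'\kappa^h\ra$ has variance $O(h)$. By Lemma~\ref{apriori}(b), every limit point is carried by simple pairs with tilt $\eta'$ and initial measure $\pi_0$. By~\eqref{stab} there is only one such pair $(\pi',Q')$, so $(\mu^h,Q^h)\to(\pi',Q')$ in $\tilde\P$-probability.

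Girsanov's formula (see~\cite[Proposition~3]{sun}) gives
\[
hH(\tilde\P|\P)=I_0(\pi_0)+\tilde\E\la\ell(\eta'),\kappa^h\ra\longrightarrow I(\pi',Q').
\]
The convergence holds because $|\kappa^h|\le C(1+\la E,\mu^h_0\ra)^k$ is bounded in $L^2(\tilde\P)$. The entropy inequality $\log\P(U)\ge-(H(\tilde\P|\P)+\log2)/\tilde\P(U)$ now gives $I_+(\pi',Q')\le I(\pi',Q')$.

Finally, let $\eta'\to\eta$ in $L^1(\cal{K}[\pi])$, with a common bound and a common compact support. By~\eqref{stab} and Lemma~\ref{apriori}(b), $(\pi',Q')\to(\pi,Q)$ and
\[
H(Q'|\cal{K}[\pi'])=\la\ell(\eta')-1,\cal{K}[\pi']\ra+|\cal{K}[\pi']|\longrightarrow H(Q|\cal{K}[\pi]).
\]
Lower semicontinuity of $I_+$ concludes the proof.
\end{proof}

\section{Proofs of the large deviation bounds}\label{sec:ldp}

We first prove the upper bound, then the approximation result, and then the lower bound and Theorem~\ref{discrete}.

\subsection{The upper bound}

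\begin{proof}[Proof of $I+\Dup\le I_-$]
Fix $(\pi,Q)$ and $A$. By Lemma~\ref{apriori}(a), it suffices to estimate the probability of $\{(\mu^h,Q^h)\in U\}\cap\Omega_A$. Call \emph{approximating} a sequence of realizations in $\Omega_A$, with $h\to0$, that converges to $(\pi,Q)$. If there is none, the probability vanishes for some $U$ and all small $h$. Otherwise $\sup_t\la V,\pi_t\ra\le A$, and $\pi_0$ is a probability measure in the chaotic case.

Let $\Lambda_h(\phi)=\log\la e^\phi,\nu\ra$ in the chaotic case and $\Lambda_h(\phi)=\la\phi,\mu^h_0\ra$ in the deterministic case. By~\eqref{mart}, the variable
\[
W^h(\phi,\Phi)=\la\phi,\mu^h_0\ra-\Lambda_h(\phi)+\la\Phi,Q^h\ra-\la e^\Phi-1,\kappa^h\ra
\]
satisfies $\E e^{W^h/h}=1$. So if $\liminf W^h\ge w$ along every approximating sequence, Markov's inequality gives
\begin{equation}\label{local}
\inf_U\limsup_hh\log\P((\mu^h,Q^h)\in U,\ \Omega_A)\le-w .
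\end{equation}

First take $\phi_0,\Phi_0$ continuous with compact support. By Lemma~\ref{apriori}(b), $W^h(\phi_0,\Phi_0)$ converges to a limit $w(\phi_0,\Phi_0)$ that does not depend on the approximating sequence. By the variational formula for entropy, the supremum of these limits is $I_0(\pi_0)+H(Q|\cal{K}[\pi])$. We may thus assume this number is finite. Then $Q$ charges no single time, and~\eqref{balance} passes to the limit. Hence $I(\pi,Q)=\sup w(\phi_0,\Phi_0)$, the path $\pi$ is continuous, and $\mu^h_t\to\pi_t$ for every $t$ along approximating sequences.

Now let $g$ be an upper test. Let $\chi_R=1\wedge(R+1-E)^+$ on $X$, and define $\chi_R$ on $\cal{J}$ by the same formula with $E^\oplus(\bfx)$. Take $R$ so large that $\chi_R=1$ on the supports of $\phi_0$ and $\Phi_0$, and put
\[
\phi=\phi_0+(1-\chi_R)g_1,\qquad\Phi=\Phi_0+(1-\chi_R)L[g]^+ .
\]
By the definition of an upper test, as $R\to\infty$,
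\[
\limsup_h\,[\Lambda_h(\phi)-\Lambda_h(\phi_0)]\to0,\qquad\sup_h\sup_{\Omega_A}\la e^\Phi-e^{\Phi_0},\kappa^h\ra\to0 .
\]
Every realization satisfies $\Delta_g(\mu^h,Q^h)=0$. Since $g_j\ge g_{j+1}$, this implies
\[
\la\phi-\phi_0,\mu^h_0\ra+\la\Phi-\Phi_0,Q^h\ra\ge\sum_j\la\chi_R(g_j-g_{j+1}),\mu^h_{t_j}\ra-\la\chi_Rg_1,\mu^h_0\ra-\la\chi_RL[g],Q^h\ra .
\]
Along an approximating sequence, the right side converges to the same expression at $(\pi,Q)$. That expression tends to $\Delta_g(\pi,Q)$ as $R\to\infty$, by monotone convergence. So~\eqref{local} holds for every $w<w(\phi_0,\Phi_0)+\Delta_g(\pi,Q)$. It remains to optimize over $\phi_0$, $\Phi_0$ and $g$.
\end{proof}

\subsection{Approximation by duality}
We use two classical results.
\begin{itemize}[leftmargin=*]
\item Fan's minimax theorem~\cite{fan}. Let $f(z,g)$ be convex and lower semicontinuous in $z$ on a compact convex set, and concave in $g$ on a convex set. Then $\min_z\sup_gf=\sup_g\min_zf$.
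\item \cite[Lemma~A1.1]{ds}. If $(f_p)$ are nonnegative measurable functions on a probability space, there are $\tilde f_p\in{\rm conv}(f_p,f_{p+1},\dots)$ that converge almost surely in $[0,\infty]$.
\end{itemize}

\begin{prop}\label{dual}
Let $(\pi,Q)$ be $m$-regular with $D:=\Dlo(\pi,Q)<\infty$. There are pairs $(\pi^n,Q^n)\in\cal{Z}$ satisfying~\eqref{balance}, and integers $p_n$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\diff\pi^n_0/\diff\nu$ exists and is bounded, and $Q^n=u^n\bar M$, where $u^n$ is bounded and vanishes unless all reactants lie in $X_{p_n}$;
\item $|\pi^n_0-\pi_0|+|Q^n-Q|\to0$;
\item $\limsup_n\{I_0(\pi^n_0)+H(Q^n|\bar M)\}\le I_0(\pi_0)+H(Q|\bar M)+D$.
\end{enumerate}
\end{prop}

The difficulty is to keep $\pi^n_t$ nonnegative: truncating $Q$ removes products that later reactions consume.

\begin{proof}
\proofstep{Step 1: a convex program}
Fix $n$ and let $t_j=jT/n$. Let $q_j$ be the average of $q=\diff Q/\diff\bar M$ over $(t_{j-1},t_j]$. Let $\Sigma$ be the disjoint union of $X$ and $n$ copies of $\cal{J}$. Give it the finite measure $\omega$ equal to $\nu$ on $X$ and to $(T/n)M$ on each copy. We write functions on $\Sigma$ as $z=(z_0,\dots,z_n)$, and set $z^*=(\diff\pi_0/\diff\nu,q_1,\dots,q_n)$. By Jensen's inequality and~\eqref{regent},
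\begin{equation}\label{jensen}
\la\ell(z^*),\omega\ra\le I_0(\pi_0)+H(Q|\bar M)<\infty .
\end{equation}
Call a bounded $z\ge0$ \emph{feasible} if
\[
z_0\nu+\frac Tn\sum_{i=1}^j\Gamma(z_iM)\ge0\qquad\text{for }j=1,\dots,n .
\]
To a test $g$ on the partition $(t_j)$ associate $G=(g_1,L[g_1],\dots,L[g_n])$. Integrating $g_j-g_{j+1}$ against the $j$th measure above and summing over $j$ gives $\la Gz,\omega\ra$. So $z$ is feasible if and only if $\la Gz,\omega\ra\ge0$ for every bounded test.

Let $\Sigma_p\subset\Sigma$ consist of $X$ and of the reactions with all reactants in $X_p$. For $p\ge1$, let $Z_p(s)=[0,p]$ if $s\in\Sigma_p$, and $Z_p(s)=\{0\}$ otherwise. In the deterministic case we take instead $Z_p(s)=\{1\}$ for $s\in X$. Let $v_p$ be the minimum of
\[
\la\ell(z)+n|z-z^*|,\omega\ra
\]
over feasible $z$ with $z(s)\in Z_p(s)$ almost everywhere. Since $(1,0,\dots,0)$ is feasible, $v_p$ is finite. It decreases to a limit $v\ge0$. We claim that
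\begin{equation}\label{claim}
v\le\la\ell(z^*),\omega\ra+D .
\end{equation}

\proofstep{Step 2: the dual program}
Define
\[
\Psi_p(s,a)=\min_{\zeta\in Z_p(s)}\{\ell(\zeta)+n|\zeta-z^*(s)|-a\zeta\}.
\]
This function is concave and continuous in $a$, and nonincreasing in $p$. The constraints $z(s)\in Z_p(s)$ define a weakly compact convex subset of $L^2(\omega)$, on which the cost is convex and weakly lower semicontinuous. The minimax theorem gives
\[
v_p=\sup_{g\text{ bounded}}\la\Psi_p(G),\omega\ra .
\]
Choose bounded tests $g^p$ with $\la\Psi_p(G^p),\omega\ra\ge v-1/p$. By concavity and monotonicity, this inequality survives when $g^p$ is replaced by a convex combination of $g^p,g^{p+1},\dots$ We may therefore assume that $g^p_j\to g_j\in[0,\infty]$ $m$-almost everywhere, for each $j$.

Put $b=1+n(1+z^*)\in L^1(\omega)$. Taking $\zeta=1$ or $\zeta=0$ gives
\begin{equation}\label{psibound}
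\Psi_p(G^p)\le b-(G^p)^+\one_{\Sigma_p}.
\end{equation}
So $\la(G^p)^+\one_{\Sigma_p},\omega\ra$ is bounded. By Fatou's lemma,
\begin{equation}\label{liminf}
\liminf_p\,(G^p)^+<\infty\qquad\omega\text{-almost everywhere.}
\end{equation}

\proofstep{Step 3: the limit is finite}
Let $Y$ be the set of points where all the $g^p_j$ have finite limits. By~\eqref{liminf} and Definition~\ref{def:ref}(i), $\nu(Y^c)=0$, and $M$-almost every reaction with reactants in $Y$ has its products in $Y$. Thus $m'=\one_Ym$ satisfies $\nu+\Theta[m']^\out\ll m'$.

Let $(\sigma,B)$ be a simple pair with $\sigma_0=\nu$, and let $\xi(t)$ be the mass of the part of $\sigma_t$ singular to $m'$. Reactions within the absolutely continuous part have absolutely continuous products. The other reactions have flux at most $C\xi(t)$ per unit time. Since $\sigma_t\le\nu+B_t^\out$, we get $\xi(t)\le C\int_0^t\xi(s)\diff s$, so $\xi=0$. Applying this to the pairs of Definition~\ref{def:ref}(ii) gives $m\ll m'$, that is, $m(Y)=1$.

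Set $g_j=0$ off $Y$. Then $g$ is a test, and $G^p\to G$ $\omega$-almost everywhere.

\proofstep{Step 4: the limit is a lower test}
For $p'\ge p$ we have $\la\Psi_p(G^{p'}),\omega\ra\ge v-1/p'$ and, as in~\eqref{psibound}, $\Psi_p(G^{p'})\le b$. Let $p'\to\infty$ using Fatou's lemma, and then $p\to\infty$ using monotone convergence. With $\Psi_\infty=\inf_p\Psi_p$ we obtain
\[
\la\Psi_\infty(G),\omega\ra\ge v\ge0 .
\]
In the deterministic case, $\Psi_\infty(G)=-g_1$ on $X$. At almost every other point,
\[
\Psi_\infty(G)\le nz^*+\min_{\zeta\ge0}\{\ell(\zeta)-(G-n)\zeta\}=nz^*+1-e^{G-n}.
\]
These two facts give the integrability conditions that define a lower test. Moreover, the choice $\zeta=z^*(s)$ gives $\Psi_\infty(G)\le\ell(z^*)-Gz^*$. Hence
\[
v\le\la\ell(z^*),\omega\ra-\la g_1,\pi_0\ra-\la L[g],Q\ra\le\la\ell(z^*),\omega\ra+\Delta_g(\pi,Q),
\]
which proves~\eqref{claim}.

\proofstep{Step 5: conclusion}
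Choose $p_n$ with $v_{p_n}\le v+1/n$, and a corresponding minimizer $z$. Put $\pi^n_0=z_0\nu$ and $u^n=z_j$ on $(t_{j-1},t_j]$, and define $\pi^n$ by~\eqref{balance}. This path is nonnegative at the times $t_j$ and affine between them, so it is nonnegative. Property (i) holds by construction.

By~\eqref{jensen} and~\eqref{claim}, $\la|z-z^*|,\omega\ra=O(1/n)$. The time averages of $q$ converge to $q$ in $L^1(\bar M)$, so (ii) holds. The same two inequalities give (iii), with $H(\pi^n_0|\nu)$ in place of $I_0(\pi^n_0)$. In the chaotic case we finally divide the pair by $|\pi^n_0|$. This number tends to $1$, so (i)--(iii) are preserved.
\end{proof}

\subsection{The lower bound}
For $Q=\eta\cal{K}[\pi]$ let $S(\pi,Q)=\la\log\eta,Q\ra$. This quantity is nonincreasing in $\pi$, and
\begin{equation}\label{HS}
H(Q|\cal{K}[\pi])=S(\pi,Q)-|Q|+|\cal{K}[\pi]| .
\end{equation}
We make the pairs of Proposition~\ref{dual} simple by first building a small background population. Such a preliminary move away from the boundary is familiar in finite dimension~\cite{drw,aapr}.

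\begin{proof}[Proof of $I_+\le I+\Dlo$]
Let $(\pi,Q)$, $D$ and $(\pi^n,Q^n)$ be as in Proposition~\ref{dual}. By Definition~\ref{def:ref}(i) we may write $\pi_t=f_tm$ and $\pi^n_t=f^n_tm$. By (ii) and~\eqref{balance}, after passing to a subsequence, $f^n\to f$ and $u^n\to q$ almost everywhere.

Fix $\eps\in(0,1/2)$ and let $(\sigma,B)=(\sigma^{p_n},B^{p_n})$ be the pair from Definition~\ref{def:ref}. Define
\[
\tilde\pi_t=\begin{cases}(1-\eps)\pi^n_0+\eps\sigma_{t/\eps},&t\le\eps T,\\(1-\eps)\pi^n_{(t-\eps T)/(1-\eps)}+\eps\sigma_T,&t\ge\eps T.\end{cases}
\]
Let $\tilde Q$ be the sum of the images of $\eps B$ and $(1-\eps)Q^n$ under the corresponding time changes. Then $(\tilde\pi,\tilde Q)$ satisfies~\eqref{balance}.

On $[0,\eps T]$ its tilt is at most $\eps^{-k}$ times that of $(\sigma,B)$. The mass $|\cal{K}[\sigma]|$ is bounded uniformly in $n$, and hence so are $|B|$ and $S(\sigma,B)$, by~\eqref{young} and~\eqref{HS}. So this interval contributes at most $C\eps\log(1/\eps)$ to $S(\tilde\pi,\tilde Q)$.

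On $[\eps T,T]$, put $\delta=\eps/C_m$. In the original time variable, the tilt is at most
\[
(1-\eps)^{-k}\,u^n/(f^n+\delta)^\otimes(\bfx).
\]
In particular $(\tilde\pi,\tilde Q)$ is simple. Since $\log(f^n+\delta)$ is bounded below and $|Q^n|\to|Q|$, Fatou's lemma gives
\[
\liminf_n\la u^n\log(f^n+\delta)^\otimes,\bar M\ra\ge\la q\log(f+\delta)^\otimes,\bar M\ra\ge\la q\log q,\bar M\ra-S(\pi,Q).
\]
By convexity, $I_0(\tilde\pi_0)\le(1-\eps)I_0(\pi^n_0)$. Combining these bounds with (iii), we get
\[
\limsup_n\{I_0(\tilde\pi_0)+S(\tilde\pi,\tilde Q)\}\le(1-\eps)\{I_0(\pi_0)+S(\pi,Q)+D\}+C\eps\log(1/\eps).
\]

Now let $\eps\to0$, with $n=n(\eps)\to\infty$ fast enough. We obtain simple pairs $(\tilde\pi,\tilde Q)\to(\pi,Q)$ such that $I_0(\tilde\pi_0)$ is bounded and
\[
\limsup\{I_0(\tilde\pi_0)+S(\tilde\pi,\tilde Q)\}\le I_0(\pi_0)+S(\pi,Q)+D .
\]
Since $I_0(\tilde\pi_0)$ is bounded, so are $\la E,\tilde\pi_t\ra\le\la E,\tilde\pi_0\ra$ and $|\cal{K}[\tilde\pi]|$. By~\eqref{HS}, $I(\tilde\pi,\tilde Q)$ is bounded. Lemma~\ref{apriori}(a) and (b) then give $|\cal{K}[\tilde\pi]|\to|\cal{K}[\pi]|$. Therefore $\limsup I(\tilde\pi,\tilde Q)\le I(\pi,Q)+D$. Proposition~\ref{simple} and the lower semicontinuity of $I_+$ complete the proof of Theorem~\ref{main}.
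\end{proof}

\subsection{Discrete systems}

\begin{proof}[Proof of Theorem~\ref{discrete}]
Let $I(\pi,Q)<\infty$. By~\eqref{growth}, $E^\otimes(\bfx)^{\beta-\gamma}$ is $\cal{K}[\pi]$-integrable. By~\eqref{young}, $\log E^\otimes(\bfx)$ is $Q$-integrable. Each product $y$ satisfies $E(y)\le kE^\otimes(\bfx)$. Hence, on any state space,~\eqref{growth} implies
\begin{equation}\label{logmoment}
\la\log E,\pi_0+Q^\out\ra<\infty .
\end{equation}
When $X$ is discrete, the density of $\pi_0+Q^\out$ with respect to $m$ is at most $C/m(x)\le CE(x)^d$. So the pair is $m$-regular.

Let $g$ be a lower test. Keeping a single $\bfx$ in $\la e^{L[g_j]},M\ra<\infty$ gives $\int e^{L[g_j]}P(\bfx,\diff\bfy)\le CE^\otimes(\bfx)^d$. By H\"older's inequality, for $\theta\in(0,1)$,
\[
\int e^{\theta L[g_j]}P(\bfx,\diff\bfy)\le CE^\otimes(\bfx)^{\theta d+(1-\theta)\gamma}.
\]
Fix $\theta$ with $\theta d+(1-\theta)\gamma<\beta$. Then $\theta g$ is an upper test; in the deterministic case, $\la g_1,\mu^h_0\ra\to\la g_1,\nu\ra$ by dominated convergence. Thus $\Dup\ge\theta\Dlo$, and all claims follow from Theorem~\ref{main}.
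\end{proof}

\section{Proofs for the examples}\label{sec:ex}

We shall use the following consequence of Jensen's inequality:
\begin{equation}\label{dpi}
H(A^\out|B^\out)\le kH(A|B).
\end{equation}

\subsection{Coagulation and fragmentation}
In this subsection the hypotheses of Corollary~\ref{cf} hold, and $V=E$.

\begin{lemma}\label{cfreg}
For some $d>1$, $m(\diff x)\propto x^{-d}\lambda(\diff x)$ is a reference measure, and every pair with $I<\infty$ is $m$-regular.
\end{lemma}

\begin{proof}
In case (a), fix an atom of $\nu$. It yields a monomer in at most one reaction, and $x$ monomers merge in $x-1$ reactions. So Proposition~\ref{reference}(b) applies, and regularity follows from~\eqref{logmoment} as above. We now treat case (b).

\proofstep{The reference measure}
Perform the first four steps of the construction in the proof of Proposition~\ref{reference}(a), with a large cutoff. Three rounds of coagulation put mass on a bounded part of $[8,\infty)$. Fragmentation then produces a density at least some $b_0>0$ on $[1,4]$.

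Let $R_i=4(3/2)^i$ and $b_i=32^{-i}b_0$, and suppose the density is at least $b_i$ on $[1,R_i]$. During a time $T2^{-i-5}$, run coagulation with a constant flux whose total is the image of $\frac{b_i}{8R_i}\lambda\otimes\lambda$ on $[1,R_i]^2$. This consumes a density at most $b_i/4$. It produces a density at least $b_{i+1}$ on $(R_i,R_{i+1}]$, as one sees by taking the first reactant in $[R_i/2,R_i-1]$. So the construction can be iterated.

From this step on, the density on $[1,R_i]$ stays above $b_i-\sum_{j\ge i}b_j/4\ge b_i/2$. By~\eqref{polylower}, the logarithm of the tilt in step $i$ is at most $C(i+1)$. The flux of that step has mass at most $b_iR_i$, and $\sum_i(i+1)b_iR_i<\infty$. Stopping after $p$ steps therefore gives the pairs of Definition~\ref{def:ref}, with $X_p=[1,R_p]$ and $d=\log32/\log(3/2)$. Condition (i) holds because $\nu+M^\out\ll\lambda$.

\proofstep{Regularity}
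Let $I(\pi,Q)<\infty$. Split $Q=Q^c+Q^f$ and $\cal{K}[\pi]=\cal{K}^c+\cal{K}^f$ into coagulation and fragmentation. We have $\nu\le C\lambda$ and, since $F$ is bounded, $(\cal{K}^f)^\out\le C\lambda$. By~\eqref{dpi},
\[
\pi_0+(Q^f)^\out=f_1\lambda\qquad\text{with}\qquad\int f_1\log(1+f_1)\diff\lambda<\infty .
\]
Coagulation products in $[1,j+1]$ come from reactants in $[1,j]$. Induction on $j$ shows that $(Q^c)^\out=f_2\lambda$ for some $f_2\in L^1(\lambda)$. With $f=f_1+f_2$ we have $\pi_t\le f\lambda$ and $Q^\inp\le f\lambda$.

Regard $Q^c$ and $\cal{K}^c$ as symmetric measures in the reactants $(x,y)$. For $b>0$ let $\psi_b(u)=\log(1+u\wedge b)$, and put
\[
\Phi(x,y)=\big[\psi_b(f_2(x+y))-\psi_b(f(x))-\log x\big]^+ .
\]
If $f(x)\ge b$ then $\Phi=0$. In all cases $e^\Phi-1\le f_2(x+y)/(x(1+f(x)))$. Since $K(x,y)\le Cxy$,
\[
\la e^\Phi-1,\cal{K}^c\ra\le C\int_0^T\!\!\int y\int f_2(x+y)\diff x\,\pi_t(\diff y)\diff t\le C .
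\]
Here and below $C$ does not depend on $b$. The $x$-marginal of $Q^c$ is at most $\frac12f\lambda$. So~\eqref{young} and~\eqref{logmoment} give
\[
\int f_2\psi_b(f_2)\diff\lambda\le\frac12\int f\psi_b(f)\diff\lambda+C .
\]
Distinguishing the cases $f_1\le f_2/2$ and $f_1>f_2/2$, we also have
\[
f\psi_b(f)\le\tfrac32f_2\psi_b(f_2)+f+3f_1\log(1+3f_1).
\]
Hence the finite number $\int f\psi_b(f)\diff\lambda$ is at most $\frac34$ of itself plus $C$. Letting $b\to\infty$ gives $\int f\log(1+f)\diff\lambda<\infty$. With~\eqref{logmoment}, this yields $H(f\lambda|m)<\infty$.
\end{proof}

The next lemma identifies the lower tests. It is an averaged form of Hyers' argument for the stability of the Cauchy equation~\cite{hyers}.

\begin{lemma}\label{rigid}
Let $g:X\to[0,\infty)$ be Borel with $\la e^{L[g]},M\ra<\infty$. Then
\[
|g(x)-c(g)x|\le\psi(x)+C\log(2x),
\]
where $c(g)\ge0$ is nondecreasing in $g$, and $\psi\ge0$ satisfies $\la e^\psi,m\ra<\infty$. If $X=\N$, one can take $\psi=0$.
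\end{lemma}

\begin{proof}
Let $\varphi(x,y)=g(x+y)-g(x)-g(y)$. Then $L[g]$ equals $\varphi$ on coagulations and $-\varphi$ on fragmentations. By~\eqref{polylower}, with $b=a+2d$,
\begin{equation}\label{phi}
\iint e^{|\varphi(x,y)|}(x+y)^{-b}\lambda(\diff x)\lambda(\diff y)<\infty .
\end{equation}

We first check that $g$ is locally integrable when $X=[1,\infty)$. Given $R\ge6$, choose $A$ with $\lambda(\{g>A\}\cap[1,R])\le1/4$. For $z\in[3,R]$, the points $x\in[1,z-1]$ with $g(x)\le A$ and $g(z-x)\le A$ have measure at least $1/2$. So $g(z)\le2A+2\int_1^{z-1}|\varphi(x,z-x)|\diff x$, which is integrable on $[3,R]$. For $z\le3$, average $g(z)\le g(z+y)+|\varphi(z,y)|$ over $y\in[2,3]$.

In both cases let $Y,Y'$ be independent with law $\lambda|_{[1,2)}$, and put
\[
\bar g(x)=\E[g(x+Y)-g(Y)]=g(x)+\E\varphi(x,Y).
\]
This function is locally bounded, and
\[
\bar g(x+x')-\bar g(x)-\bar g(x')=\E\big[\varphi(x+Y,x'+Y')-\varphi(x+x'+Y,Y')\big].
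\]
By Jensen's inequality and~\eqref{phi}, the right side is $O(\log(x+x'))$. Hence $2^{-j}\bar g(2^jx)$ converges to an additive function that differs from $\bar g$ by at most $C\log(2x)$. A locally bounded additive function has the form $c(g)x$. The formula $c(g)=\lim_{x\to\infty}x^{-1}\E g(x+Y)$ shows that $c(g)$ is nonnegative and nondecreasing in $g$.

Finally, take $\psi(x)=(\E|\varphi(x,Y)|-b\log x)^+$. Then $\la e^\psi,m\ra<\infty$ by Jensen's inequality and~\eqref{phi}. On $\N$, \eqref{phi} gives directly $|\varphi(x,1)|\le C\log(2x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cf}]
Let $I(\pi,Q)<\infty$, and let $e(t)$ be the expression whose supremum is $\cal{E}$. For $0\le\alpha<\alpha_*$, the test equal to $\alpha E$ up to time $t$ and to $0$ afterwards is an upper test, with $\Delta_g=\alpha e(t)$. Hence $\Dup\ge\alpha_*\cal{E}$.

Conversely, suppose $\cal{E}<\infty$, and let $g$ be a lower test for the measure $m$ of Lemma~\ref{cfreg}. Put $c_j=c(g_j)$. By Lemmas~\ref{cfreg} and~\ref{rigid}, together with~\eqref{young} and~\eqref{logmoment}, $g_j-c_jE\in L^1(\pi_0+Q^\out)$. So~\eqref{chain} gives
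\[
\Delta_g=\sum_j(c_j-c_{j+1})e(t_j)\le c_1\cal{E}.
\]
If $\alpha_*<\infty$, then $X=\N$ and $g_1=c_1x+O(\log2x)$, so $\la e^{g_1},\nu\ra<\infty$ forces $c_1\le\alpha_*$. Thus $\Dlo\le\alpha_*\cal{E}$, and the bounds of Theorem~\ref{main} match. When mass is conserved, $\cal{E}$ depends on $\pi$ only. The statement for $\mu^h$ then follows from the contraction principle and~\eqref{contraction}.
\end{proof}

\subsection{The other examples}

\begin{proof}[Proof of Corollary~\ref{bd}]
Take any reference measure $m$. Since all $a_i>0$, Definition~\ref{def:ref}(i) shows that $m$ charges every point. A pair with $I<\infty$ that involves only finitely many masses is therefore $m$-regular, and has $\Dlo=0$ by~\eqref{chain}. So $I_+\le I$ at such pairs.

Let $I(\pi,Q)<\infty$ and $R\ge2$. Let $Q^R$ be the restriction of $Q=\eta\cal{K}[\pi]$ to the reactions of total mass at most $R$, and put
\[
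\pi^R_t=\sum_{i\le R}\pi_t(i)\delta_i+\sum_{i>R}\pi_t(i)\big(\delta_R+(i-R)\delta_1\big).
\]
Then $\la f,\pi^R_t\ra=\la\tilde f,\pi_t\ra$, where $\tilde f(i)=f(i\wedge R)+(i-R)^+f(1)$. The function $L[\tilde f]$ equals $L[f]$ on the retained reactions and vanishes on the others. Since $\tilde f$ is Lipschitz, $L$ is uniformly bounded on its truncations, so~\eqref{balance} may be tested against $\tilde f$. Thus $(\pi^R,Q^R)$ satisfies~\eqref{balance}.

These pairs converge to $(\pi,Q)$ and have bounded mass. As $\pi^R\ge\pi$ on $\{1,\dots,R\}$,
\[
S(\pi^R,Q^R)\le\la\log\eta,Q^R\ra\longrightarrow S(\pi,Q).
\]
By~\eqref{HS} and Lemma~\ref{apriori}(b), $\limsup_RI(\pi^R,Q^R)\le I(\pi,Q)$. Lower semicontinuity gives $I_+\le I$ everywhere, and Theorem~\ref{main} gives $I\le I_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dom}]
The constant path with zero flux shows that $m=\nu$ is a reference measure. If $I(\pi,Q)<\infty$, then $\cal{K}[\pi]^\out\le C\nu$, so the pair is $\nu$-regular by~\eqref{dpi}. A lower test has $0\le g_j\le g_1$ and $\la e^{g_1},\nu\ra<\infty$. By~\eqref{young} and~\eqref{chain}, $\Delta_g=0$. Hence $\Dlo=0$ on $\{I<\infty\}$.
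\end{proof}

\section{A system without a large deviation principle}\label{sec:counter}

In the example, particles of mass $3$ can only be made with the help of a large catalyst, which splits at random into two pieces that must later recombine. When the system has room for only a few catalysts, the two pieces of each one match automatically. When it holds very many, most pairs of pieces do not match, and the same output costs more. The two regimes alternate as $N$ grows.

\begin{proof}[Proof of Theorem~\ref{counter}]
\proofstep{The kernel}
Fix an integer $\Lambda\ge8$. For $i\ge1$ let
\[
s_i=2^i,\qquad R_i=2^{\Lambda s_i},\qquad A_i=\{5R_i/16+4s_ij:\ 1\le j\le R_i^{1/2}\}.
\]
Note that $R_{i+1}=R_i^2$. For every $j\ge0$ we allow the doubling $\{2^j,2^j\}\to\{2^{j+1}\}$ and the halving $\{3\cdot2^{j+1}\}\to\{3\cdot2^j,3\cdot2^j\}$. For every $i\ge1$, with $(s,R)=(s_i,R_i)$ and $a\in A_i$, we also allow the reactions of \emph{cycle $i$}:
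\begin{alignat*}{2}
&(1)\quad\{R,s\}\to\{R+s\},&\qquad&(2)\quad\{R+s,2s\}\to\{R+3s\},\\
&(3)\quad\{R+3s\}\to\{a,R+3s-a\},&&(4)\quad\{R+3s-a\}\to\{R-a,3s\},\\
&(5)\quad\{a,R-a\}\to\{R\}.&&
\end{alignat*}
The kernel $P$ gives weight $R^{-1/2}$ to each reaction (3), and weight $1$ to every other allowed reaction.

Since $64s<R^{1/2}$, we have $a\in(5R/16,3R/8)$. The masses $R-a$ and $R+3s-a$ lie in $(5R/8,11R/16)$ and are congruent to $0$ and $3s$ modulo $4s$ respectively. The masses $R+s$ and $R+3s$ lie in $(R,3R/2)$. So all these intermediate masses are distinct, over all $i$ and $a$, and none has the form $2^j$ or $3\cdot2^j$. In particular $P(\bfx)\le1$. Write $n_x(t)$ for the number of particles of mass $x$.

\proofstep{A lower bound for $N=4R_i$}
Write $(s,R)=(s_i,R_i)$ and $J=R/s$. Consider the following schedule.
\begin{itemize}
\item Divide the monomers into three groups, of masses $R$, $R$ and $2R$. By doublings, one level at a time, turn them into one particle of mass $R$, $J$ particles of mass $s$, and $J$ particles of mass $2s$.
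\item Run the reactions (1)--(5) in order, $J$ times, with any choices of $a$.
\item Halve the $J$ particles of mass $3s$, one level at a time, down to mass $3$.
\end{itemize}
This takes $n\le2N$ reactions and ends with $n_3=N/4$. The total jump rate never exceeds $2N$. Let $r_1,\dots,r_n$ be the rates of the scheduled steps, summed over $a$ for reactions (3). The probability that exactly this schedule is carried out during $[0,T]$ is at least
\[
e^{-2NT}\frac{T^n}{n!}\prod_{l=1}^nr_l\ge e^{-CN}\prod_{l=1}^n\frac{r_l}N .
\]
In this step, $C$ depends only on $T$.

Doubling $u$ particles of mass $2^j$, or halving $u$ particles of mass $3\cdot2^j$, contributes at least $u!/(2N)^u\ge(u/2eN)^u$ to the last product. Here $u\le N2^{-j}$, and each $j$ occurs at most four times. These factors therefore have product at least $e^{-CN}$.

When $l$ runs of the cycle remain, the five rates are $l/N$, $l/N$, $1$, $1$ and $1/N$. So the $J$ runs contribute
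\[
(J!/N^J)^2N^{-6J}\ge e^{-2N}4^{-6J}R^{-6J}.
\]
Since $R^J=2^{\Lambda R}=2^{\Lambda N/4}$, we obtain
\begin{equation}\label{cheap}
\P\big(n_3(T)\ge N/4\big)\ge e^{-CN}\,2^{-1.5\Lambda N},\qquad N=4R_i .
\end{equation}

\proofstep{An upper bound for $N=R_{j+1}/2$}
A cycle cannot start without a particle of mass $R_i$, so only the cycles $i\le j$ occur. For these, $R_i^{3/2}\le N$. Give the reactions of cycle $i$ the following weights, evaluated just before the jump:
\[
R\ \text{ for (1), (2), (4)},\qquad(n_a+1)R^{5/2}/N\ \text{ for (3)},\qquad NR/n_a\ \text{ for (5)}.
\]
Let $Z$ be the product of the weights of all cycle reactions up to time $T$. We have $\sum_an_a\le4N/R$ and $\#A_i\le N/R$. So for the five types of reaction, the sums of weight times rate are at most
\[
n_s,\qquad n_{2s},\qquad5Rn_{R+3s},\qquad R\sum_an_{R+3s-a},\qquad R\sum_an_{R-a}.
\]
By conservation of mass, their total over all cycles is at most $6N$. The martingale~\eqref{mart}, with $\Phi$ the logarithm of these predictable weights, gives $\E Z\le e^{6NT}$.

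Let $k_1\ge\dots\ge k_5$ count the reactions of the five types in cycle $i$. Put $D=k_3-k_5=\sum_an_a(T)\le4N/R$. The factors $n_a+1$ and $1/n_a$ telescope, so cycle $i$ contributes to $Z$ the factor
\[
R^{k_1+k_2+k_4+7k_3/2}\,(NR)^{-D}\prod_an_a(T)!\,.
\]
The multinomial formula gives $\prod_an_a(T)!\ge D!\,R^{-D/2}$. So this factor is at least
\[
R^{13k_4/2}\exp\{-D\log(eNR^{3/2}/D)\}\ge2^{13\Lambda sk_4/2}\exp\{-10N(\log R)/R\}.
\]
We have $\sum_i10(\log R_i)/R_i\le1$. Particles of mass $3$ descend only from reactions (4), and each such reaction in cycle $i$ yields at most $s_i$ of them. Hence $Z\ge e^{-N}2^{13\Lambda n_3(T)/2}$. By Markov's inequality,
\begin{equation}\label{dear}
\P\big(n_3(T)>6N/25\big)\le e^{(1+6T)N}\,2^{-1.56\Lambda N},\qquad N=R_{j+1}/2 .
\end{equation}

\proofstep{Conclusion}
The closed set $[1/4,\infty)$ is contained in the open set $(6/25,\infty)$. An LDP for $n_3(T)/N$ would thus imply
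\[
\limsup_N\frac1N\log\P\big(n_3(T)\ge N/4\big)\le\liminf_N\frac1N\log\P\big(n_3(T)>6N/25\big).
\]
This contradicts~\eqref{cheap} and~\eqref{dear} once $0.06\,\Lambda\log2>C+1+6T$. The map $\pi\mapsto\pi_T(\{3\})$ is continuous on $D_T$, so $\mu^h$ and $(\mu^h,Q^h)$ satisfy no LDP either.

It remains to check the hypotheses of Proposition~\ref{reference}(b) on the set of masses named above. Each such mass $x$ not of the form $3\cdot2^j$ is built from $O(x)$ monomers by $O(x)$ reactions of weight at least $1/(4x)$. For $x=3\cdot2^j$, follow the schedule above with $i=\max(j,1)$ and stop the halving at $x$. Then $n=8R_i$ and $J=R_i/s_i$ are admissible, because $n/J+\log n=O(x)$. So Theorem~\ref{discrete} applies, with $\gamma=0$.
\end{proof}

\appendix
\section{Construction of reference measures}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{reference}]
Along any simple pair started at $\nu$, $|\cal{K}|$ is bounded in terms of $\la E,\nu\ra$. By~\eqref{HS}, an upper bound on $S$ therefore gives one on $I$.

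(a) Fix a cutoff $R$ and put $\rho_0=\nu$. Given $\rho_i$, set
\[
B_i=w_i\one_{\{E^\oplus(\bfx)\le R+i\}}\Theta[\rho_i],\qquad\rho_{i+1}=\rho_i+\Gamma B_i,
\]
where $0<w_i\le T2^{-i-1-k}$ is so small that $B_i^\inp\le2^{-i-2}\rho_i$. Then $\rho_j\ge\rho_i/2$ for all $j\ge i$. Run each $B_i$ at constant speed during a time $T2^{-i-1}$, and stop on reaching $\rho_p$. This gives a simple pair with tilt at most $1$, so that $S\le0$, and with final state $\rho_p\ge\frac14\sum_{i\le p}2^{-i}\rho_i$.

Let $m$ be proportional to $\sum_i2^{-i}\rho_i$. Let $X_p$ be the set where the $p$th partial sum has density at least $1/2$ with respect to the whole sum. Then Definition~\ref{def:ref}(ii) holds. For (i), note that $B_j^\out\ll\rho_{j+1}\ll m$ for every $j$. Letting $j\to\infty$ gives $\Theta[\rho_p]^\out\ll m$ for every $p$, and monotone convergence gives $M^\out\ll m$.

(b) Fix $x$, and let $\bfz_0,\bfz_1,\dots$ be the successive configurations in the hypothesis. Put $w=c_1E(x)^{-d}/J$, with $c_1\in(0,1)$. Start from $2w\delta^+_{\bfz_0}$. During the $i$th time interval of length $T/n$, run the $i$th reaction with a constant flux of total mass $w(2-i/n)$. Throughout that interval the state is at least $(w/n)\delta^+_{\bfz_{i-1}}$. So the tilt is at most
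\[
k!\,(2wn/T)(n/w)^k\exp(CE(x)^a),
\]
whose logarithm is $O(E(x)^a)$. The initial number of particles and the total flux both have mass at most $2wn\le Cc_1E(x)^{a-d}$. Hence $S\le CE(x)^{2a-d}$. The final state is at least $c_1E(x)^{-d}\delta_x$.

Take $d>3a$, so that these bounds are summable over $x$. Take $c_1$ so small that the sum of all the initial measures is at most $\nu$. Add up the pairs for $x\in X_p:=\{E\le p\}$, and add the unused part of $\nu$ as a constant. Since $\cal{K}[\pi+\pi']\ge\cal{K}[\pi]+\cal{K}[\pi']$, the result is a simple pair. For the same reason, the log-sum inequality shows that $S$ is subadditive, so it is bounded above uniformly in $p$. This proves (ii), and (i) holds because $m$ charges every point.
\end{proof}

\end{document}
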